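\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\title{A Classification of the Canonical Lagrangians of\\ Many-Species Lotka-Volterra Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-species Lotka-Volterra (LV) equations describe a Lagrangian particle whose position is a linear combination of logarithms of the populations. We determine when $2m\geq4$ species admit such a description with $m$ degrees of freedom. We assume that the interactions are two-way and form a connected network, and that the growth rates are rationally independent. The Lagrangian may be any smooth regular one, even local and time-dependent. We prove that exactly two families occur. The first is Volterra's skew-symmetrizable family. The second consists of systems with an invariant hyperplane, together with an extension in which one or two further species are attached to the network. In each case we find all admissible coordinates and construct the Lagrangian. Unlike in the two-species case, it is unique up to a constant factor and a total time derivative.
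\end{abstract}

\section{Introduction}

Variational principles in population dynamics go back to Volterra \cite{volterra}, who described $n$ conservatively interacting species by a Lagrangian with $n$ degrees of freedom. This doubles the dimension of the phase space. Watkins and Chen \cite{wc} recently studied a formulation that does not. Starting from the Hamiltonian of the predator-prey model $\dot x=\alpha x-\beta xy$, $\dot y=-\gamma y+\delta xy$, they obtained
\begin{equation}\label{eq:wc}
L=(\dot q+\gamma)\ln\frac{\dot q+\gamma}{\delta e}-(\beta e^q-\alpha q),\qquad q=\ln y,
\end{equation}
and a second Lagrangian for $q=(\ln y-\ln x)/\sqrt2$. They left open the extension to other rotations of the coordinates and to more species.

Several sufficient conditions for a many-species system to be Hamiltonian are known. Plank \cite{plank95,plank99} treated skew-symmetrizable systems and systems with an invariant hyperplane. Duarte, Fernandes and Oliva \cite{dfo} related Volterra's formalism to a quadratic Poisson bracket. Akin and Losert \cite{akin} and Alishah and Duarte \cite{ad} found Hamiltonian structures for replicator equations, and Alishah \cite{alishah} enlarged the conservative class using Dirac structures. Recent constructions of integrable cases \cite{kamp} begin with a skew-symmetric matrix. All of these works prescribe the form of the geometric structure, so they do not decide whether other systems have a Lagrangian.

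In this article we give a necessary and sufficient condition, for almost all growth rates and with no assumption on the form of the Lagrangian. The classification contains a family that we have not found in the literature.

Section \ref{sec:review} states the problem, and Section \ref{sec:ham} introduces the two families. Section \ref{sec:lag} states the theorem and constructs the Lagrangians. Section \ref{sec:proof} proves that there are no others. Section \ref{sec:disc} discusses consequences and limits.

\section{Review of the LV System}\label{sec:review}

For $n=2m$ species with densities $x_k>0$, the equations are
\begin{equation}\label{eq:lv}
\dot x_k=x_k\Big(r_k+\sum_lA_{kl}x_l\Big).
\end{equation}
Self-interaction, $A_{kk}\neq0$, is allowed. Distinct species are \emph{neighbors}, written $k\sim l$, if $A_{kl}\ne0$. We use two hypotheses.
\begin{itemize}
\item[(H1)] $A_{kl}\neq0$ if and only if $A_{lk}\neq0$, and the graph of neighbors is connected.
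\item[(H2)] $r_1,\dots,r_n$ are linearly independent over $\mathbb Q$.
\end{itemize}
The second excludes a set of growth rates of measure zero.

Put $u_k=\ln x_k$. For a real $m\times n$ matrix $C$ of rank $m$, set
\[
q=Cu,\qquad V=\ker C.
\]
Suppose that $(t,q,\dot q)$ are coordinates on some nonempty open set of points $(t,x)$. A \emph{canonical Lagrangian for $q$} is a smooth function $L(t,q,\dot q)$ on such a set, with $\det(\partial^2L/\partial\dot q\,\partial\dot q)\neq0$, whose Euler-Lagrange equations are equivalent there to Eq.~\eqref{eq:lv}.

We write $e_k$ for the standard basis vectors and $\one_S=\sum_{k\in S}e_k$.

\section{Hamiltonian Structure}\label{sec:ham}

Write $A=B\diag(\lambda)$ with all $\lambda_k\neq0$, so that $X_k=\lambda_kx_k$ obeys Eq.~\eqref{eq:lv} with matrix $B$. We single out two forms of $B$ and attach a skew-symmetric matrix $J$ to each.

\textbf{Type I.} $B$ is skew-symmetric, and $J=B$.

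\textbf{Type II.} The species split into a \emph{core} $G$ and a possibly empty set $P$ of \emph{pendants}. On the core,
\begin{equation}\label{eq:core}
B_{kl}+B_{lk}=r_k+r_l\qquad(k,l\in G).
\end{equation}
Each pendant $i$ has its own \emph{host} $j=\hat\imath\in G$ and a constant $c_i\neq0$, with
\begin{equation}\label{eq:pend}
B_{ii}=r_i,\quad B_{ij}=c_i,\quad B_{ji}=r_i+r_j-c_i,\quad B_{lj}=r_j-c_i\quad(l\in G\setminus\{j\}).
\end{equation}
The other entries of row $i$ and column $i$ vanish. We set
\begin{equation}\label{eq:J}
Je_k=Be_k-r_k\one_G\quad(k\in G),\qquad Je_i=-c_ie_{\hat\imath}\quad(i\in P).
\end{equation}
Equation~\eqref{eq:core} for two hosts gives $c_i+c_{i'}=0$, so there are at most two pendants.

Type I is Volterra's class, with weights of either sign. Type II with $P=\emptyset$ is the invariant-hyperplane class \cite{plank95,plank99}, which is a zero-sum replicator equation with one variable eliminated. The systems with pendants are the new ones.

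For Type I let $U=u$. For Type II let $\xi_k=X_k/(1+X_i)$ if $k=\hat\imath$, and $\xi_k=X_k$ for the other $k\in G$. Then define
\[
\ell=1+\sum_{k\in G}\xi_k,\qquad Y_k=\frac{\xi_k}{\ell}\ \ (k\in G),\qquad Y_i=\frac{X_i}{1+X_i}\ \ (i\in P),\qquad U_k=\ln|Y_k|.
\]
The map $X\mapsto Y$ is birational, and $U$ is a local coordinate system wherever the denominators are nonzero.

\begin{proposition}
If $J$ is invertible, Eq.~\eqref{eq:lv} reads $\dot U=J\nabla_UH$, where
\begin{align}
H_{\rm I}&=(J^{-1}r)\cdot U+\sum_k\lambda_ke^{U_k},\label{eq:H1}\\
H_{\rm II}&=(J^{-1}r)\cdot U-\ln\Big|1-\sum_{k\in G}Y_k\Big|-\sum_{i\in P}\Big(1-\frac{r_{\hat\imath}}{c_i}\Big)\ln|1-Y_i|.\label{eq:H2}
\end{align}
\end{proposition}

\begin{proof}
Type I is immediate. For Type II, put $\sigma_k=r_k+(r_k-c_i)X_i$ if $k=\hat\imath$, and $\sigma_k=r_k$ for the other $k\in G$. Substitution of Eq.~\eqref{eq:pend} gives
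\[
\dot U_i=r_i+c_i\xi_{\hat\imath}\quad(i\in P),\qquad \dot\xi_k/\xi_k=\sigma_k+\sum_{l\in G}(J_{kl}+\sigma_l)\xi_l\quad(k\in G).
\]
Since $J$ is skew, $\dot\ell=\ell\sum_l\sigma_l\xi_l$. Hence $\dot U_k=\sigma_k+\sum_{l\in G}J_{kl}\xi_l$. These are the claimed equations, because the logarithmic terms of $H_{\rm II}$ have derivative $\xi_k$ with respect to $U_k$ and $(1-r_{\hat\imath}/c_i)X_i$ with respect to $U_i$.
\end{proof}

Hamiltonians of the shape \eqref{eq:H2} occur for polymatrix replicators \cite{ad}. The relations \eqref{eq:pend} are what bring the flow to LV form without a change of time.

\section{Lagrangian Structure}\label{sec:lag}

\subsection{Previous Work}

For two species, local existence is not restrictive. Trubatch and Franco \cite{tf} already had Eq.~\eqref{eq:wc}, up to normalization. Nucci and Tamizhmani \cite{nt} rederived it from a Jacobi multiplier and produced infinitely many inequivalent alternatives. Both papers also give a time-dependent Lagrangian for two self-limited species.

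With several degrees of freedom the Helmholtz conditions are overdetermined. Douglas \cite{douglas} analyzed them for $m=2$, and Ref.~\cite{dp} describes the partial results for larger $m$. We use the standard observation that a Lagrangian yields an invariant two-form subject to an infinite sequence of algebraic conditions \cite{henneaux,sarlet}. We transfer those conditions to the extinction point $x=0$, where they can be solved three species at a time.

\subsection{The Classification}

\begin{theorem}
Let $m\geq2$ and assume (H1) and (H2). A canonical Lagrangian for $q=Cu$ exists if and only if one of the following holds.
\begin{itemize}
\item[(I)] The system is of Type I, $J$ is invertible, and $CJC^T=0$.
\item[(II)] The system is of Type II, $J$ is invertible, $CJC^T=0$, $C\one_G=0$, and $Ce_{\hat\imath}=0$ for all $i\in P$.
\end{itemize}
Locally, any two canonical Lagrangians for $q$ agree up to a constant factor and a total time derivative.

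Conditions (I) and (II) are sufficient for every $m\geq1$, without (H1) or (H2).
\end{theorem}

\begin{proof}[Proof of sufficiency]
Since $CJC^T=0$, the columns of $JC^T$ form a basis of $V$. The derivative of $\dot q=C(r+Ax)$ along this basis is
\begin{equation}\label{eq:reg}
CB\diag(X)JC^T=-(CJ)\diag(X)(CJ)^T.
\end{equation}
In case (II) we have used $CBe_k=CJe_k$ for $k\in G$ and $CJe_i=0$ for $i\in P$. As $CJ$ has rank $m$, the Cauchy-Binet formula shows that the determinant of \eqref{eq:reg} is a nonzero polynomial. Thus $(q,\dot q)$ are local coordinates off a hypersurface.

Let $Q=CU$. In case (I), $Q=q$. In case (II),
\[
Q=q-\sum_{i\in P}\ln|1+X_i|\,Ce_i+\text{const}.
\]
Here $X_i$ depends on $q$ only, because $CJe_i=0$ says that $du_i$ vanishes on $V$. So $q\mapsto Q$ is a point transformation, and it is locally invertible because $dQ$ has rank $m$.

The components of $Q$ Poisson commute and extend to linear canonical coordinates $(Q,p)$. Where $(Q,\dot Q)$ are coordinates, $\dot Q=\partial H/\partial p$ can be solved for $p$. Then
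\begin{equation}\label{eq:L}
L=p\cdot\dot Q-H(Q,p),
\end{equation}
written in terms of $q$ and $\dot q$, is a canonical Lagrangian.
\end{proof}

Every system of either type with invertible $J$ has an admissible $C$. Indeed, $V$ need only be a Lagrangian subspace for $J^{-1}$, containing in case (II) the isotropic span of $\one_G$ and the $e_{\hat\imath}$. Moreover, in Type II, $J$ is invertible exactly when its block on the non-host core species is. That block is an arbitrary skew matrix of even size, so zero, one and two pendants all occur for every $m\geq2$.

\subsection{Mechanical Interpretation}

In case (I) with all $\lambda_k>0$, $H$ has positive definite Hessian. The Legendre map is then injective, and $L$ describes the whole positive orthant. For $m=1$ the condition $CJC^T=0$ is automatic, so every rotation of the coordinates in Ref.~\cite{wc} gives a global Lagrangian.

For example, take $m$ prey and $m$ predators,
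\begin{equation}\label{eq:web}
\dot x_i=x_i\Big(g_i-\sum_kb_{ik}y_k\Big),\qquad\dot y_k=y_k\Big(-h_k+\sum_id_{ki}x_i\Big),
\end{equation}
with $d$ invertible and $\lambda_ib_{ik}=\mu_kd_{ki}$ for positive weights $\lambda_i,\mu_k$. With $q=\ln y$ and $x=d^{-1}(\dot q+h)$,
\[
L=\sum_i\lambda_ix_i(\ln x_i-1)-\Big(\sum_k\mu_ke^{q_k}-\sum_i\lambda_ig_i(d^{-1}q)_i\Big).
\]
Varying $d^{-1}q$ returns the prey equations. This Lagrangian has kinetic-minus-potential form and reduces to Eq.~\eqref{eq:wc} for $m=1$.

The smallest system with two pendants is a chain of four logistic species, with $c\neq0$:
\begin{align*}
\dot x_1&=x_1[r_1(1-x_1)-cx_2],\\
\dot x_2&=x_2[r_2(1-x_2)-(r_1+r_2-c)x_1-(r_3+c)x_3],\\
\dot x_3&=x_3[r_3(1-x_3)-(r_2-c)x_2-(r_3+r_4+c)x_4],\\
\dot x_4&=x_4[r_4(1-x_4)+cx_3].
\end{align*}
For $i=1,4$ and $x_i<1$, put $Q_i=\ln[x_i/(1-x_i)]$. Let
\[
z_2=\frac{r_1-\dot Q_1}{c}=\frac{x_2}{1-x_1},\qquad z_3=\frac{\dot Q_4-r_4}{c}=\frac{x_3}{1-x_4},\qquad z_0=1-z_2-z_3.
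\]
Where $z_0>0$, the Lagrangian is
\begin{align*}
L={}&c(z_0\ln z_0+z_2\ln z_2+z_3\ln z_3)+Q_1\dot Q_4-(r_2+r_4)Q_1+(r_1+r_3)Q_4\\
&+(r_2-c)\ln(1+e^{Q_1})-(r_3+c)\ln(1+e^{Q_4}).
\end{align*}
Its Euler-Lagrange equations are the equations for $\dot U_2$ and $\dot U_3$ in the Proposition. It describes a planar particle with an entropy-like kinetic term, moving in a potential and a uniform magnetic field.

\subsection{Noether's Analysis}

The Lagrangian \eqref{eq:L} is autonomous, and its Noether charge for time translation is \eqref{eq:H1} or \eqref{eq:H2}. Under the hypotheses of the Theorem, explicit time dependence therefore makes no additional system Lagrangian. In particular, the exponential time factor that absorbs self-limitation for two species \cite{tf,nt} has no counterpart here.

\section{Necessity and Uniqueness}\label{sec:proof}

Assume $m\geq2$, (H1), (H2), and that a canonical Lagrangian exists.

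\subsection{Transfer to the Extinction Point}

Let $\epsilon_k=du_k$, $\alpha_k=Ae_k$ and $\beta_k=A_{kk}/r_k$. In the coordinates $u$ the LV vector field is $\Gamma=r+\sum_kx_k\alpha_k$, and $\epsilon_k(\alpha_l)=A_{kl}$. We expand forms in the $\epsilon_k$, with coefficients in $\R[[x]]$.

Since $\Gamma x^\nu=(\nu\cdot r)x^\nu+\text{higher terms}$, (H2) gives a unique series $\zeta_k$ without constant term such that $\Gamma\zeta_k=x_k$. It is divisible by $x_k$. The $\zeta_k$ are formal versions of Volterra's ``quantities of life,'' and
\[
w=u-\sum_k\zeta_k\alpha_k,\qquad\Gamma w=r,
\]
is Poincar\'e's formal linearization. For each constant two-form $K$, the form $w^*K$ is closed and $\Gamma$-invariant, with constant term $K$. Let $W_0$ be the space of those $K$ for which $w^*K|_V=0$.

\begin{lemma}\label{lem:red}
$W_0$ contains a nondegenerate form. If $\dim W_0=1$, the uniqueness statement of the Theorem holds.
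\end{lemma}

\begin{proof}
On slices of constant $t$, the form $\Omega_t=\sum_ad(\partial L/\partial\dot q_a)\wedge dq_a$ is closed and nondegenerate. It vanishes on $V$, and $(\partial_t+\mathcal L_\Gamma)\Omega_t=0$. Repeated differentiation gives
\begin{equation}\label{eq:alg}
\langle\Omega_t,\mathcal L_\Gamma^{\,j}(v\wedge v')\rangle=0\qquad(v,v'\in V,\ j\geq0).
\end{equation}
These linear equations have polynomial coefficients. Let $W$ be their solution space over $\R(x)$. Off a hypersurface, a basis of $W$ evaluates to a basis of the pointwise solutions. Hence the Pfaffian does not vanish identically on $W$.

Extend scalars to the fraction field of $\R[[x]]$. In this field $\Gamma$ kills only real constants. To see this, use the variables $e^{w_k}$, in which $\Gamma$ is linear and diagonal, and order monomials by degree and then lexicographically. If $f,g\neq0$ and $g\Gamma f=f\Gamma g$, then (H2) forces their lowest monomials to coincide. Choose $c$ to cancel that monomial in $f-cg$. The same argument then forces $f-cg=0$.

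The extended space $W$ is stable under $\mathcal L_\Gamma$. Take its reduced echelon basis with respect to the invariant forms $dw_k\wedge dw_l$. The Lie derivative of a basis vector lies in $W$ and has zero pivot entries, so it vanishes. The basis vectors therefore have constant entries, and $W$ is spanned by $w^*W_0$. This proves the first claim and shows that $\dim W=\dim W_0$.

If this dimension is one, two Lagrangians satisfy $\Omega'_t=f\Omega_t$ off a hypersurface, and hence everywhere by continuity. Closedness gives $df\wedge\Omega_t=0$ on each slice, so $f=f(t)$ because $m\geq2$. Invariance makes $f$ constant. The two-form of $L'-fL$ vanishes, so locally $L'-fL=\frac{d}{dt}\Phi(t,q)+\Psi(t,q)$. The equations of motion give $\partial\Psi/\partial q=0$.
\end{proof}

Fix a nondegenerate $K\in W_0$ and write $\omega=w^*K=\sum_\nu x^\nu\omega_\nu$. Identify $\nu$ with $\sum_k\nu_k\epsilon_k$. Closedness and Cartan's formula give
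\begin{equation}\label{eq:rec}
\nu\wedge\omega_\nu=0,\qquad(\nu\cdot r)\,\omega_\nu=-\nu\wedge\sum_{k:\,\nu_k>0}\iota_{\alpha_k}\omega_{\nu-e_k}.
\end{equation}
Every $\omega_\nu$ vanishes on $V$. We abbreviate $\omega_{e_i+e_j}$ to $\omega_{ij}$, and so on.

Two operations will be useful. Working \emph{on the face} $S$ means setting $x_k=0$ for $k\notin S$ in all coefficients, while keeping every $\epsilon_k$. This commutes with $d$ and $\mathcal L_\Gamma$. We may also rescale any $x_k$ by a nonzero constant of either sign, which leaves $\epsilon_k$ unchanged.

\subsection{Four Kinds of Species}

The subspace $V$ is Lagrangian for $K$. Thus $v\mapsto v^\flat=K(\cdot,v)$ maps $V$ isomorphically onto its annihilator $V^\perp$. Define
\[
\theta_k=K(\alpha_k,\cdot),\qquad a_k=\epsilon_k|_V,\qquad\phi_k=\theta_k|_V.
\]
Then $v^\flat(\alpha_k)=\phi_k(v)$, and $\phi_k=0$ exactly when $\alpha_k\in V$. Equation~\eqref{eq:rec} gives $\omega_k=-\epsilon_k\wedge\theta_k/r_k$, so $a_k\wedge\phi_k=0$. We call species $k$
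\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\emph{active}&if $a_k\neq0$, $\phi_k\neq0$;&\emph{inert}&if $a_k\neq0$, $\phi_k=0$;\\
\emph{pendant}&if $a_k=0$, $\phi_k\neq0$;&\emph{silent}&if $a_k=0$, $\phi_k=0$.
\end{tabular}
\end{center}
For a non-silent species, $a_k$ and $\phi_k$ span a line in $V^*$. Species with the same line form a \emph{class}.

If $a_k\neq0$, there are unique $\lambda_k\in\R$ and $v_k\in V$ with
\begin{equation}\label{eq:vk}
\theta_k=\lambda_k\epsilon_k-r_kv_k^\flat,\qquad\text{so that}\qquad\phi_k=\lambda_ka_k,\quad\omega_k=\epsilon_k\wedge v_k^\flat.
\end{equation}
If $a_k=0$, then $\epsilon_k=z_k^\flat$ for a nonzero $z_k\in V$, and $A_{kl}=\phi_l(z_k)$.

The derivative of $\dot q$ along $v\in V$ is $\sum_kx_ka_k(v)C\alpha_k$, and only active species contribute to it. Since $(q,\dot q)$ are coordinates somewhere, \emph{the $a_k$ of the active species span $V^*$}. In particular there are at least two classes.

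\subsection{Equations on a Face}

Take species $1,2$ with $a_1\wedge a_2\neq0$, and a third species $0$. Write $y=x_0$, $s=r_0$ and $c_j=A_{0j}$, and assume
\begin{equation}\label{eq:star}
a_0=0,\qquad A_{00}\alpha_1-c_1\alpha_0\in V,\qquad c_2\alpha_0\in V.
\end{equation}
This implies $c_2A_{00}=0$. Species $0$ may also be omitted, in which case $y=0$ throughout.

On the face $\{0,1,2\}$ use the variables $y$, $\xi_1=x_1/(1+\beta_0y)$ and $\xi_2=x_2$. Let $D=y(1+\beta_0y)\partial_y$. Split $\Gamma=\Gamma_0+\xi_1\Gamma_1+\xi_2\Gamma_2$, with $\Gamma_0=r+y\alpha_0$ and $\Gamma_j=(x_j/\xi_j)\alpha_j$. These act on series by
\[
\Gamma_0=sD+\sum_{i=1}^2\rho_i\xi_i\partial_{\xi_i},\qquad\Gamma_j=c_jD+\sum_{i=1}^2N_{ij}\xi_i\partial_{\xi_i},
\]
where
\begin{gather*}
\rho_1=r_1+(A_{10}-A_{00})y,\qquad\rho_2=r_2+A_{20}y,\\
N_{11}=A_{11}+(A_{11}-c_1)\beta_0y,\qquad N_{21}=A_{21}(1+\beta_0y),\qquad N_{i2}=A_{i2}.
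\end{gather*}

Let $\tilde u=u-\alpha_0\int_0^y(s+A_{00}y)^{-1}dy$, which is $w$ on the face $\{0\}$. Its differential is the identity on $V$. We have $\Gamma\tilde u=r+\xi_1\gamma_1+\xi_2\gamma_2$, where $\gamma_j=d\tilde u(\Gamma_j)$ is given by
\[
\gamma_1=\alpha_1+(A_{00}\alpha_1-c_1\alpha_0)y/s,\qquad\gamma_2=\alpha_2-c_2\alpha_0y/s.
\]
By Eq.~\eqref{eq:star}, $\gamma_j-\alpha_j\in V$, and therefore
\[
K(\gamma_1,\gamma_2)=K(\alpha_1,\alpha_2)-\Delta y/s,\qquad\Delta=\lambda_1A_{10}c_2-\lambda_2A_{20}c_1+\lambda_2A_{00}A_{21}.
\]

The form $\omega-\tilde u^*K$ is closed and vanishes on $V$. Each of its monomials contains $x_1$ or $x_2$, so $\nu|_V\neq0$. Each coefficient is therefore $\nu\wedge\eta$ with $\eta\in V^\perp$. Hence
\[
\omega=\tilde u^*K+d\big(\pi(d\tilde u)\big)
\]
for a $V^\perp$-valued series $\pi$ vanishing at $\xi=0$. Invariance of $\omega$ says that the left side of the next equation is closed. So there is a series $\Lambda(y,\xi)$, vanishing at $\xi=0$, with
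\[
\sum_i\xi_iK(\gamma_i,d\tilde u)+(\Gamma\pi)(d\tilde u)+\sum_i\pi(\alpha_i)\,d\xi_i=d\Lambda.
\]
Restriction to $V$ gives $\partial_{\xi_i}\Lambda=\lambda_i+\pi(\alpha_i)$. Evaluation on $\Gamma_j$ then gives
\begin{equation}\label{eq:E}
\Gamma(\partial_{\xi_j}\Lambda)-c_jD\Lambda=\sum_i\xi_i\big(\lambda_iN_{ij}-K(\gamma_i,\gamma_j)\big).
\end{equation}
Let $F/2$, $T$ and $R/2$ be the coefficients of $\xi_1^2$, $\xi_1\xi_2$ and $\xi_1^2\xi_2$ in $\Lambda$. They are series in $y$. In Eq.~\eqref{eq:E}, take the coefficients of $\xi_1,\xi_2,\xi_1\xi_2$ for $j=1$, and of $\xi_1,\xi_1^2$ for $j=2$. With Eq.~\eqref{eq:vk}, they read
\begin{align}
(sD+\rho_1)F&=\lambda_1N_{11},\label{eq:a}\\
(sD+\rho_2)T&=r_2\phi_1(v_2)+(\lambda_2A_{00}A_{21}-\Delta)y/s,\label{eq:b}\\
(sD+\rho_1+\rho_2)R&=-(c_2D+A_{12})F-N_{21}T,\label{eq:c}\\
(sD+\rho_1)T&=r_1\phi_2(v_1)+\Delta y/s,\label{eq:d}\\
(sD+2\rho_1)R&=c_2DF-2(c_1D+N_{11})T.\label{eq:e}
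\end{align}
By (H2), each operator on the left is injective on $\R[[y]]$.

\begin{lemma}\label{lem:pair}
If $a_1\wedge a_2\neq0$, then
\[
\tau:=\phi_2(v_1)=\phi_1(v_2)=\frac{\lambda_1A_{12}+\lambda_2A_{21}}{r_1+r_2}.
\]
If also $1\sim2$, then $\tau=\lambda_2\beta_1=\lambda_1\beta_2$.
\end{lemma}

\begin{proof}
Omit species $0$. Equations~\eqref{eq:b} and \eqref{eq:d} give $T=\phi_1(v_2)=\phi_2(v_1)$. The fraction follows from $\theta_1(\alpha_2)+\theta_2(\alpha_1)=0$. Equations~\eqref{eq:a} and \eqref{eq:e} give $F=\lambda_1\beta_1$ and $R=-\beta_1\tau$. Equation~\eqref{eq:c} becomes $A_{21}(\tau-\lambda_2\beta_1)=0$. Now exchange $1$ and $2$.
\end{proof}

Together with $\theta_i(\alpha_i)=0$, this shows that for active $i,j$ in different classes,
\begin{equation}\label{eq:v}
a_i(v_i)=\beta_i,\qquad a_j(v_i)=\begin{cases}\beta_i&\text{if }i\sim j,\\0&\text{otherwise.}\end{cases}
\end{equation}

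\subsection{The Non-Active Species}

\begin{lemma}\label{lem:struct}
Every class contains an active species. An inert or pendant species has $A_{kk}\neq0$ and no neighbor outside its class. A silent species has $A_{kk}=0$ and only active neighbors. If it neighbors one member of a class, it neighbors all of them.
\end{lemma}

\begin{proof}
Let $k$ be inert or pendant, and let $l$ be active in another class. If $k$ is inert and $k\sim l$, Lemma~\ref{lem:pair} with $\lambda_k=0$ gives $\tau=0$ and then $\lambda_lA_{lk}=0$, which is false. If $k$ is pendant, Eq.~\eqref{eq:rec} turns $\omega_{kl}|_V=0$ into $A_{kl}\,a_l\wedge\phi_k=0$. So $k\not\sim l$ in both cases.

Put $z=\alpha_k$ in the first case and $z=z_k$ in the second. This nonzero vector of $V$ is killed by all active $a_l$ outside the class. Since the active $a_l$ span $V^*$, the class of $k$ has an active member and its line does not kill $z$. Thus $A_{kk}\neq0$. As every class has an active member, all other lines kill $z$, and $k$ has no outside neighbor.

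If $k$ is silent, then $\alpha_k\in V$ and $A_{lk}=a_l(\alpha_k)$. This vanishes for silent $l$, including $l=k$. The last claim follows from this formula and $A_{kl}=\phi_l(z_k)$.
\end{proof}

\begin{lemma}\label{lem:silent}
Let $0$ be silent, and let $1,2$ be active in different classes.
\begin{itemize}
\item[(a)] If $\beta_1=\beta_2=0$, then $\lambda_1A_{10}A_{02}=\lambda_2A_{20}A_{01}$.
\item[(b)] If $\beta_1\neq0$ and $1\sim0$, then $2$ neighbors neither $0$ nor $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:star} holds, and $D=y\partial_y$. Part (a) is trivial if neither species neighbors $0$, so assume $A_{10}\neq0$. Suppose a series $f$ is rational and $(sD+k\rho_1)f$ is a polynomial, with $k=1$ or $2$. Then $f$ has no pole. Unless $f=0$, that polynomial has degree $\deg f+1$.

Subtracting Eq.~\eqref{eq:b} from Eq.~\eqref{eq:d} shows that $T$ is rational. Hence $T$ is the constant $\tau$, and $\Delta=sA_{10}\tau$. In case (a), Lemma~\ref{lem:pair} gives $\tau=0$, so $\Delta=0$.

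In case (b), the right side of Eq.~\eqref{eq:a} is a nonzero constant, so $F$ is not rational. Put $Z=R+c_2F/s$ and $\mu=c_2(\rho_1+\rho_2)/s-A_{12}$. Equations~\eqref{eq:e} and \eqref{eq:c} become
\[
(sD+2\rho_1)Z=\text{const},\qquad(sD+\rho_1+\rho_2)Z=\mu F-A_{21}\tau.
\]
Subtraction gives $Z=Z_1F+Z_0$, with $Z_1=\mu/(\rho_2-\rho_1)$ and $Z_0$ rational. Insert this in the first equation and use Eq.~\eqref{eq:a}. The coefficient of $F$ must vanish, so $(sD+\rho_1)Z_1=0$. Thus $\mu=0$ and $Z$ is rational. The first equation now gives $Z=0$, and the second gives $A_{21}\tau=0$. If $1\sim2$, then $\tau=\lambda_2\beta_1\neq0$, a contradiction. So $A_{12}=0$, and $\mu=0$ gives $c_2=0$.
\end{proof}

\begin{lemma}\label{lem:pend}
Let $0$ be pendant and $1$ an active member of its class. Let $2$ be a neighbor of $1$ in another class. Then $\beta_1\beta_2\neq0$, and with $B_{kl}=A_{kl}/\beta_l$,
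\[
B_{21}=r_1-B_{01},\qquad B_{10}=r_0+r_1-B_{01}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:struct}, $2$ is active and $c_2=A_{20}=0$. Also $A_{00}\phi_1-c_1\phi_0=\phi_0(z_0)\phi_1-\phi_1(z_0)\phi_0=0$, so Eq.~\eqref{eq:star} holds. Equation~\eqref{eq:b} gives $T=\tau$, and Eq.~\eqref{eq:d} gives
\begin{equation}\label{eq:first}
(A_{10}-A_{00})\tau=\lambda_2\beta_0A_{21}\neq0.
\end{equation}
So $\beta_1\beta_2\neq0$ by Lemma~\ref{lem:pair}. Rescale the three densities and $K$ so that $\beta_0=\beta_1=\beta_2=\lambda_1=\lambda_2=\tau=1$. Write $g=A_{21}$ and $\mu=r_1-c_1-g$. Then $\rho:=\rho_1=r_1+gy$, $N_{11}=\rho+\mu y$ and $A_{12}+g=r_1+r_2$. In view of Eq.~\eqref{eq:first}, it remains to show that $\mu=0$.

With $f=F-1$ and $h=R+1$, Eqs.~\eqref{eq:a}, \eqref{eq:c} and \eqref{eq:e} read
\begin{equation}\label{eq:fh}
(sD+\rho)f=\mu y,\qquad(sD+\rho+r_2)h=-A_{12}f,\qquad(sD+2\rho)h=-2\mu y.
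\end{equation}
The last two give $A_{12}f=(\rho-r_2)h+2\mu y$. Applying $sD+\rho$ yields
\begin{equation}\label{eq:h}
\big[\rho(\rho-r_2)-sgy(1+y)\big]h=\mu y\,\big(2s(1+y)+2r_2-A_{12}\big).
\end{equation}
The bracket is nonzero at $y=0$, so $h$ is rational.

By the last of Eqs.~\eqref{eq:fh}, $h$ can have a pole only at $y=-1$, and a pole of order $N$ requires $2\rho(-1)=-sN$. The bracket then equals $\frac{sN}2(\frac{sN}2+r_2)\neq0$ at $y=-1$, which contradicts Eq.~\eqref{eq:h}. So $h$ is a polynomial, with $h(0)=0$.

If $\mu\neq0$, then $h$ has degree $N\geq1$, and the last of Eqs.~\eqref{eq:fh} gives $2g=-sN$. The bracket has leading coefficient $g(g-s)\neq0$, so the left side of Eq.~\eqref{eq:h} has degree at least three. This is impossible.
\end{proof}

\begin{lemma}\label{lem:inert}
No edge joins a class with an inert member to another class.
\end{lemma}

\begin{proof}
Let $i$ be inert, and suppose $j\sim l$ with $j$ in the class of $i$ and $l$ in another. Both $j$ and $l$ are active, and $i\not\sim l$. Put $y=x_i$ and $a_i=\kappa a_j$. Since $\alpha_i\in V$, we have $A_{ii}=\kappa A_{ji}$, $K(\alpha_i,\alpha_j)=-\lambda_jA_{ji}$ and $K(\alpha_i,\alpha_l)=0$.

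Choose $v,v'\in V$ dual to $a_j,a_l$. On the face $\{i,j,l\}$ they act as $\partial_v=\kappa y\partial_y+x_j\partial_{x_j}$ and $\partial_{v'}=x_l\partial_{x_l}$. The condition $\omega(v,v')=0$ is
\begin{equation}\label{eq:vv}
\lambda_l\partial_v\zeta_l-\lambda_j\partial_{v'}\zeta_j=\sum_{k,k'}K(\alpha_k,\alpha_{k'})\,\partial_v\zeta_k\,\partial_{v'}\zeta_{k'}.
\end{equation}
We have $\partial_v\zeta_i=\kappa y/(r_i+A_{ii}y)+O(x_j)$ and $\partial_{v'}\zeta_i=O(x_jx_l)$. Modulo $x_j^2$ and $x_l^2$, write $\zeta_j=x_j(h+x_lf)$ and $\zeta_l=x_l(1/r_l+x_jg)$, with $f,g,h\in\R[[y]]$. Define the commuting operators
\[
\mathcal E=(1+\beta_iy)(\kappa y\partial_y+1),\qquad\mathcal M=(r_i/\kappa)(\mathcal E-1)+r_j.
\]
The equations $\Gamma\zeta_k=x_k$ give
\[
\mathcal Mh=1,\qquad(\mathcal M+r_l)f=-A_{jl}h,\qquad(\mathcal M+r_l)g=-A_{lj}/r_l.
\]
The coefficient of $x_jx_l$ in Eq.~\eqref{eq:vv} gives
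\[
\mathcal E\big(\lambda_lg-K(\alpha_j,\alpha_l)h/r_l\big)=\lambda_jf.
\]
Apply $\mathcal M(\mathcal M+r_l)$. The left side becomes $\mathcal E$ applied to a polynomial, so it is a polynomial divisible by $1+\beta_iy$, where $\beta_i\neq0$. The right side becomes the nonzero constant $-\lambda_jA_{jl}$. This is a contradiction.
\end{proof}

\subsection{Assembling the Network}

Define the invertible skew matrix $J$ by $K(Je_k,\cdot)=\epsilon_k$. It maps $V^\perp$ onto $V$, so $CJC^T=0$.

\textbf{Case 1: all $A_{kk}$ vanish.} By Lemma~\ref{lem:struct}, every species is active or silent. For active $k$, Eq.~\eqref{eq:v} gives $v_k=0$. For silent $k$, Lemma~\ref{lem:silent}(a) says that $(\phi_i\wedge\phi_j)(\alpha_k,z_k)=0$ for all active $i,j$. Hence $\alpha_k$ is parallel to $z_k$.

In both cases $\theta_k=\lambda_k\epsilon_k$, and $\lambda_k\neq0$ because $\alpha_k\neq0$. Thus $A=J\diag(\lambda)$, which is (I). The relations $\lambda_kA_{kl}=-\lambda_lA_{lk}$ and (H1) determine $\lambda$, and hence $K$, up to a common factor.

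\textbf{Case 2: some $A_{kk}\neq0$.} Call a class \emph{marked} if it has a member with $\beta_k\neq0$. By Lemma~\ref{lem:struct}, a marked class exists.

\emph{Step 1. Suppose an edge $j\sim l$ joins a marked class $S\ni j$ to another class $S'$. Then all active members of $S$ and $S'$ have $\beta_k\neq0$. Those in $S$ neighbor all those in $S'$, and those in one class have equal $a_k$.}

We first show $\beta_j\neq0$. Suppose not. By Lemmas~\ref{lem:pend} and \ref{lem:inert}, a member $i\in S$ with $\beta_i\neq0$ is active. Lemma~\ref{lem:pair} gives $\beta_l=0$, and then $i\not\sim l$. By Eq.~\eqref{eq:v}, $\omega_j=\omega_l=0$ and $\iota_{\alpha_l}\omega_i=0$. Hence $\omega_{il}=\omega_{jl}=0$.

The form $\eta=\iota_{\alpha_j}\omega_i$ satisfies $\eta(\alpha_l)=0$ and $\eta|_V=-\phi_j(v_i)a_i\neq0$. By Eq.~\eqref{eq:rec}, $\omega_{ij}$ is a nonzero multiple of $(\epsilon_i+\epsilon_j)\wedge\eta$, and $\omega_{ijl}$ is a nonzero multiple of $A_{jl}(\epsilon_i+\epsilon_j+\epsilon_l)\wedge\eta$. The latter does not vanish on $V$, a contradiction.

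So $\beta_j\neq0$, and $a_l(v_j)=\beta_j$. Every active $l'\in S'$ then has $a_{l'}(v_j)\neq0$. Equation~\eqref{eq:v} gives $l'\sim j$ and $a_{l'}=a_l$, and Lemma~\ref{lem:pair} gives $\beta_{l'}\neq0$. Repeating this from each $l'$ completes the step.

\emph{Step 2. A marked class $S$ has no silent neighbor.}

Otherwise all members of $S$ are active, and each neighbors every silent neighbor of $S$. By Step 1 and Lemma~\ref{lem:silent}(b), neither $S$ nor its silent neighbors are joined to another class. They would form a connected component missing a second class, contrary to (H1).

By connectedness, every class is now marked and no species is silent. By Lemma~\ref{lem:inert}, none is inert. All $\beta_k$ are nonzero, so we rescale to $\beta_k=1$ and call the new interaction matrix $B$. Let $G$ be the set of active species and $P$ the set of pendants. Step 1 and Lemma~\ref{lem:pair} show that $\lambda_k$ is constant on $G$. Scale $K$ so that it equals one.

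\emph{Step 3. Any two classes are joined by an edge.}

Otherwise there are active $i\sim j\sim l$ in three classes, with $i\not\sim l$. By Eq.~\eqref{eq:v}, the values of $(a_i,a_j,a_l)$ on $v_i,v_j,v_l$ are $(1,1,0)$, $(1,1,1)$ and $(0,1,1)$. So $a_i,a_j,a_l$ are independent. Equation~\eqref{eq:rec} gives $\omega_{il}=0$ and
\[
\omega_{ij}=-\frac{(\epsilon_i+\epsilon_j)\wedge(B_{ij}v_i+B_{ji}v_j)^\flat}{r_i+r_j},
\]
and similarly for $\omega_{jl}$. The condition $\omega_{ijl}|_V=0$ becomes
\[
(a_i+a_j+a_l)\wedge\Big[\frac{B_{ji}}{r_i+r_j}(a_i+a_j)+\frac{B_{jl}}{r_j+r_l}(a_j+a_l)\Big]=0.
\]
This forces $B_{ji}=B_{jl}=0$, a contradiction.

\emph{Step 4. Condition (II) holds.}

Vectors of $V$ have zero components on $P$. By Steps 1 and 3 and Eq.~\eqref{eq:v}, $v_k=\one_G$ for all $k\in G$. Thus $C\one_G=0$, and Eq.~\eqref{eq:vk} gives $Je_k=Be_k-r_k\one_G$. Skew-symmetry of $J$ gives Eq.~\eqref{eq:core}.

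Let $i$ be a pendant and $S$ the set of active members of its class. By Lemma~\ref{lem:struct} and Step 1, $Je_i=-z_i=-c_i\one_S$, where $c_i=B_{ij}\neq0$ for all $j\in S$. Lemma~\ref{lem:pend} gives $J_{lj}=-c_i$ for $j\in S$ and $l\in G\setminus S$.

Suppose $j\neq j'$ both lie in $S$. Since $a_j=a_{j'}$, the vector $J(e_j-e_{j'})$ lies in $V$. It vanishes outside $S$, so it is a multiple of $\one_S$, and hence of $Je_i$. This contradicts the invertibility of $J$. So $S$ is a single species $\hat\imath$, and $e_{\hat\imath}=z_i/c_i\in V$. Invertibility also shows that distinct pendants have distinct hosts. Lemmas~\ref{lem:struct} and \ref{lem:pend} now give Eq.~\eqref{eq:pend} and the vanishing of the remaining entries. This is (II). The matrix $C$ determines $P=\{k:a_k=0\}$, so Eq.~\eqref{eq:J} determines $K$ up to a factor.

In both cases all nondegenerate elements of $W_0$ are proportional. They form a nonempty open subset of $W_0$, so $\dim W_0=1$. Lemma~\ref{lem:red} completes the proof of the Theorem.\hfill$\square$

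\section{Discussion}\label{sec:disc}

\subsection{Obstructions and Redundancy}

Under (H1) and (H2), the Theorem gives simple tests for $m\geq2$. If some species are self-interacting and others are not, no choice of $C$ has a Lagrangian. Without self-interaction, Volterra's condition is necessary. For instance, Eq.~\eqref{eq:web} with $m=2$ and all couplings nonzero has a canonical Lagrangian for some $C$ exactly when
\[
\det d\neq0\qquad\text{and}\qquad b_{11}b_{22}d_{12}d_{21}=b_{12}b_{21}d_{11}d_{22}.
\]

Watkins and Chen noted that a total derivative can remove $\delta$ from Eq.~\eqref{eq:wc}. For two species this is a small part of an infinite-dimensional ambiguity \cite{nt}. In the setting of the Theorem, total derivatives and normalization are the only ambiguity.

\subsection{The Role of the Hypotheses}

Hypothesis (H2) cannot simply be deleted. Take $r=0$, an invertible skew $A$, and $C$ with $CAC^T=0$ and $C\one=0$. Both (I) and (II) hold, with $U=u$ and $U=u-\ln(1+\sum_kx_k)\one$ respectively. The two symplectic forms differ by a form of rank two, so for $m\geq2$ the Lagrangians are inequivalent. Connectedness is also needed, since the Lagrangians of uncoupled predator-prey pairs can be added with arbitrary nonzero weights.

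\section{Conclusion}

For connected two-way networks of $2m\geq4$ species with rationally independent growth rates, we have determined all canonical Lagrangians whose coordinates are linear in the logarithms of the populations. They are the Legendre transforms of the Hamiltonians \eqref{eq:H1} and \eqref{eq:H2}, up to normalization and total derivatives. The construction holds for all growth rates and contains the two-species result of Ref.~\cite{wc}. We have not classified systems with resonant growth rates or one-way interactions, nor coordinates that are not point transformations of some $C\ln x$.

\end{document}
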